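\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem*{convention}{Convention}

\newcommand{\G}{\mathbf{G}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\g}{\Gamma}
\newcommand{\de}{\Delta}
\newcommand{\fe}{\varphi}
\newcommand{\su}{\supset}
\newcommand{\suq}{\subseteq}
\newcommand{\vi}{\vdash_{\mathrm{I}}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\val}[1]{\|#1\|}
\newcommand{\hard}{\mathrm{hard}}
\newcommand{\soft}{\mathrm{soft}}
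\newcommand{\Hyp}{\mathrm{Hyp}}
\newcommand{\Sol}{\mathrm{Sol}}

\begin{document}

\title{On Constructive Quantifiers and the Scope of Coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Avron and Lahav proved that a propositional single-conclusion canonical system admits strong cut-elimination iff it is {\em coherent}. This theorem is extended to quantifiers of all finite types, including impredicative ones, and a matching non-deterministic Kripke semantics is given. Ordinary cut-elimination is characterized by a weaker criterion, both for propositional canonical systems (where it is equivalent to consistency) and for canonical systems that contain implication and universal quantification. Finally, a decidable form of coherence is obtained for propositional rules that have the subformula property and one principal formula of arbitrary shape. No decidable criterion exists if two principal formulas are allowed, or if the subformula property is dropped.
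\end{abstract}

\section{Introduction}

Rules of inference can serve as the definition of a logical operation only if they create no new facts about sentences in which that operation does not occur. In sequent systems this is usually secured by cut-elimination. One would therefore like to tell, by inspecting the rules, whether cuts can be eliminated. Avron and Lev \cite{AL05} showed how to do this for multiple-conclusion {\em canonical} systems, in which each logical rule introduces one connective and mentions no other. Their criterion, {\em coherence}, asks that the premises of a right rule and of a left rule for the same connective be jointly unsatisfiable.

Avron and Lahav \cite{AL} developed the constructive counterpart of this theory, for sequents with at most one formula on the right. Their main theorem \cite[Corollary 6.10]{AL} states that coherence, strong consistency and strong cut-elimination are equivalent for propositional canonical systems. (Here ``strong'' refers to derivations from assumptions.) Three questions remain. The first, posed at the end of \cite{AL}, is how to treat quantifiers. The second concerns {\em ordinary} cut-elimination and consistency: coherence is necessary for neither, and they are characterized in \cite{AL} only for the subclass of definite systems. The third is how far an effective criterion can reach beyond canonical rules.

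Several works bear on these questions. Avron and Zamansky \cite{AZ08} proved that coherence is equivalent to strong cut-elimination for multiple-conclusion systems whose quantifiers bind one individual variable. Ciabattoni and Terui \cite{CT} characterized cut-elimination over atomic assumptions for a wide family of first-order single-conclusion calculi. Theirs is the result closest to our treatment of quantifiers (see also \cite{Zach}). All of this work is first-order, so that an instance of a quantified formula is simpler than the formula. For non-canonical propositional rules, Lahav and Avron \cite{LA13} gave semantic characterizations of cut-elimination, and Lahav and Zohar \cite{LZ} reduced it to the subformula property for two families of calculi. These are characterizations rather than algorithms.

In this paper we first extend the theorem of \cite{AL}, together with its Kripke semantics, to logical constants of {\em all finite types} (Theorem \ref{complete} and Corollary \ref{main}). These may bind any number of variables ranging over individuals, functions, propositions or predicates. Induction on formulas is not available here, since the result includes the intuitionistic form of Takeuti's conjecture. We use instead two known tools: the Heyting algebra of Maehara \cite{Ma} and Okada \cite{Ok}, and the V-complexes of Takahashi \cite{Ta} and Prawitz \cite{Pr}. Hermant and Lipton \cite{HL} applied these tools to the usual logical constants in the presence of axioms. We show that coherence is exactly what they require of arbitrary canonical rules, even when the rules do not determine a unique operation.

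Next we turn to ordinary cut-elimination, and characterize it by {\em weak coherence}. This is done for all propositional canonical systems, where cut-elimination turns out to be equivalent to consistency (Theorem \ref{ordprop}), and for systems of any order that contain $\su$ and $\forall$ (Theorem \ref{ordq}).

Finally, we consider propositional rules with the subformula property and a single principal formula of arbitrary shape. We generalize coherence to a decidable condition on such rules, using Pitts' propositional quantifier \cite{Pi}. It characterizes strong cut-elimination whenever the premises consist of proper subformulas. For extensions of LJ it characterizes both kinds of cut-elimination, even if the principal formula recurs in the premises (Theorem \ref{normal}). Both kinds become undecidable if we allow a second principal formula or give up the subformula property (Theorem \ref{undec}).

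\section{Preliminaries}

Types are built with $\to$ from countably many base types, among which are $o$ (propositions) and $\iota$ (individuals). The language is countable, and has infinitely many variables and {\em non-logical} constants of each type. It also has {\em logical} constants, with types of the form $\tau_1\to\dots\to\tau_n\to o$ ($n\geq0$).

{\em Terms} are simply typed $\lambda$-terms, identified up to $\alpha\beta\eta$-conversion. Occurrences of variables and constants refer to normal forms. A {\em formula} is a term of type $o$. It has a unique form $h\,t_1\dots t_k$, where $h$, its {\em head}, is a variable or a constant. An {\em atom} is a formula whose head is a non-logical constant. A {\em substitution} is a type-preserving map from variables to terms, extended to all terms without capture. The letters $\g,\de,\Pi,\Sigma$ stand for finite sets of formulas, and $E,F$ for sets of at most one formula.

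\begin{defi}
A {\em sequent} is an expression $\g\Ra E$. It is {\em negative} if $E=\emptyset$, and {\em definite} otherwise. A {\em clause} is a sequent of atoms. A set of clauses is {\em satisfiable} if truth-values can be assigned to the atoms so that each clause has a false atom on its left or a true atom on its right.
\end{defi}

Every system below has the axioms $\fe\Ra\fe$ and the rules of weakening and cut:
\[
\frac{\g\Ra E}{\g,\de\Ra E}\qquad
\frac{\g\Ra}{\g\Ra\fe}\qquad
\frac{\g\Ra\fe\quad \de,\fe\Ra E}{\g,\de\Ra E}
\]
We write $\Ss\vdash_\G s$ if the sequent $s$ is derivable in the system $\G$ from the assumptions $\Ss$.

\begin{convention}
Until Section \ref{secnormal}, sets $\Ss$ of assumptions are closed under substitutions, as in \cite{AZ08}.
\end{convention}

\begin{defi}
A formula {\em occurs} in $\Ss$ if it is an element of one side of a sequent in $\Ss$. An {\em $\Ss$-proof} is a derivation from $\Ss$ all of whose cut formulas occur in $\Ss$. A system $\G$ admits {\em strong cut-elimination} if for every $\Ss$, each sequent derivable from $\Ss$ has an $\Ss$-proof. It admits {\em cut-elimination} if this holds for $\Ss=\emptyset$.
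\end{defi}

\section{Canonical Systems}

We combine the hard and soft premises of \cite{AL} with the distinction between arbitrary terms and eigenvariables made in \cite{AZ08}. For a logical constant $Q$ of type $\tau_1\to\dots\to\tau_n\to o$, fix distinct variables $\vec p=p_1,\dots,p_n$ of types $\tau_1,\dots,\tau_n$, called the {\em arguments}.

\begin{defi}\label{rule}
A {\em canonical right rule} and a {\em canonical left rule} for $Q$ have the respective forms
\[ H\ /\ \Ra Q\vec p \qquad\qquad \tup{H,N}\ /\ Q\vec p\Ra \]
Here $H$ is a finite set of sequents (the {\em hard} premises) and $N$ is a finite set of negative sequents (the {\em soft} premises). Each free variable of the premises which is not an argument is declared to be a {\em parameter} or an {\em eigenvariable}. The formulas in the premises contain no constants, and none of them has an eigenvariable as its head.

{\em Applications} of these rules have the forms
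\[
\frac{\{\g,\sigma(\Pi)\Ra\sigma(F)\}_{(\Pi\Ra F)\in H}}{\g\Ra\sigma(Q\vec p)}
\]
\[
\frac{\{\g,\sigma(\Pi)\Ra\sigma(F)\}_{(\Pi\Ra F)\in H}\qquad
\{\g,\sigma(\Sigma)\Ra E\}_{(\Sigma\Ra)\in N}}{\g,\sigma(Q\vec p)\Ra E}
\]
The substitution $\sigma$ must send the eigenvariables to distinct variables which are not free in $\g$, in $E$, or in the image of any argument or parameter. A {\em canonical system} is given by a set of canonical rules.
\end{defi}

\begin{convention}
Different rules of a system use different variables as their parameters and eigenvariables. In examples, $c,d$ denote parameters and $x$ denotes an eigenvariable.
\end{convention}

\begin{exa}\label{usual}
The usual rules for $\su$, $\bot$ and the quantifiers $\forall_\tau,\exists_\tau$ of type $(\tau\to o)\to o$ are canonical. So are the rules for the quantifier $\mathsf{N}_\tau$ (``not all'') in the last line.
\[
\begin{array}{ll}
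\{p_1\Ra p_2\}\ /\Ra p_1\su p_2\qquad & \tup{\{\Ra p_1\},\{p_2\Ra\}}\ /\ p_1\su p_2\Ra\\
 & \tup{\emptyset,\emptyset}\ /\ \bot\Ra\\
\{\Ra p\,x\}\ /\Ra\forall_\tau p & \tup{\emptyset,\{p\,c\Ra\}}\ /\ \forall_\tau p\Ra\\
\{\Ra p\,c\}\ /\Ra\exists_\tau p & \tup{\emptyset,\{p\,x\Ra\}}\ /\ \exists_\tau p\Ra\\
\{p\,c\Ra\}\ /\Ra\mathsf{N}_\tau p & \tup{\{\Ra p\,x\},\emptyset}\ /\ \mathsf{N}_\tau p\Ra
\end{array}
\]
We write $\forall x\,\fe$ for $\forall_\tau(\lambda x.\fe)$. An $(n,k)$-ary first-order quantifier is a constant with $n$ arguments, each of which is a $k$-place predicate on $\iota$.
\end{exa}

\begin{rem}
The systems of \cite{AL}, which we call {\em propositional}, are those in which all arguments have type $o$ and the premises consist of arguments. Their atomic formulas are read as non-logical constants of type $o$, so that closure under substitutions holds automatically. In such a system, an $\Ss$-proof of a propositional sequent from propositional assumptions contains only subformulas of these. Hence our cut-elimination theorems apply within the propositional language.
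\end{rem}

\begin{lem}\label{subst}
If $\G$ is canonical and $\Ss\vdash_\G s$, then $\Ss\vdash_\G\theta(s)$ for every substitution $\theta$.
\end{lem}
\begin{proof}
By induction on the derivation. At an application of a canonical rule, use the induction hypothesis after modifying $\theta$ to send the images of the eigenvariables to distinct fresh variables.
\end{proof}

\section{Consistency and Coherence}

\begin{defi}\label{coh}
A {\em dual pair} consists of a right rule $r$ and a left rule $r'$ for the same constant. Let $\kappa$ be a substitution which sends the arguments and parameters of the pair to distinct non-logical constants, and fixes all other variables. Put
\[ J(r,r')=\{\theta\kappa(s)\mid s\mbox{ is a premise of $r$ or $r'$, and $\theta$ is a substitution}\}. \]
A canonical system is {\em coherent} if $J(r,r')$ is unsatisfiable for each of its dual pairs.
\end{defi}

The condition on heads in Definition \ref{rule} ensures that $J(r,r')$ is a set of clauses. For propositional systems this is the criterion of \cite{AL}. The rules of Example \ref{usual} form a coherent system.

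Call a rule {\em function-free} if every formula in its premises is a variable applied to zero or more variables. This is the shape of the premises in \cite{AL} and \cite{AZ08}, and the decidability argument of \cite{AZ08} applies to it at all types.

\begin{prop}
Coherence is decidable for finite systems of function-free rules.
\end{prop}
\begin{proof}
Given a dual pair, let $C$ be a finite set of non-logical constants which includes those used by $\kappa$, and one of the type of each eigenvariable. Let $J_0$ be the finite part of $J(r,r')$ in which eigenvariables are replaced by elements of $C$. On the types represented in $C$, choose a type-preserving map $t\mapsto t^*$ from terms to $C$ which fixes $C$. If $J_0$ is satisfiable, we satisfy $J(r,r')$ by giving $h\,t_1\dots t_k$ the value of $h\,t_1^*\dots t_k^*$. So it suffices to test $J_0$.
\end{proof}

Let $q_1,q_2$ be distinct non-logical constants of type $o$. Following \cite{AL}, $\G$ is {\em consistent} if it does not prove $q_1\Ra q_2$, and {\em strongly consistent} if it does not derive the empty sequent from $(\Ra q_1)$ and $(q_2\Ra)$. With quantifiers even the latter notion is too weak.

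\begin{exa}
Let $Q$ have type $(\iota\to o)\to o$, the right rule of $\exists_\iota$, and the left rule of $\forall_\iota$. This system is incoherent. It is nevertheless strongly consistent, because it is sound for the classical type structure with a single individual.
\end{exa}

\begin{defi}
$\G$ is {\em clausally consistent} if it does not derive the empty sequent from any satisfiable set $\Ss$ of clauses.
\end{defi}

\begin{thm}\label{necessary}
A clausally consistent canonical system is coherent.
\end{thm}
\begin{proof}
For a dual pair, $J(r,r')$ is closed under substitutions and contains $\kappa(s)$ for every premise $s$. Applying $r$ and $r'$ with $\sigma=\kappa$ and $\g=E=\emptyset$ gives $\Ra\kappa(Q\vec p)$ and $\kappa(Q\vec p)\Ra$. A cut gives the empty sequent, so $J(r,r')$ is unsatisfiable.
\end{proof}

\section{Semantics for Canonical Systems}

We equip the non-deterministic frames of \cite{AL} with increasing domains. Quantification is substitutional, and variables serve as names of objects.

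\begin{defi}
For a set $V$ of variables, a {\em $V$-term} is a term whose free variables lie in $V$, and a {\em $V$-substitution} is one whose values are $V$-terms. A {\em frame} consists of a nonempty poset $\tup{W,\leq}$ and, for each $a\in W$, a set $V_a$ of variables and a set $\T_a$ of $V_a$-formulas (those {\em true in $a$}). Both $V_a$ and $\T_a$ are required to increase with $a$.

A sequent $\g\Ra E$ of $V_a$-formulas is {\em locally true} in $a$ if $\g\not\suq\T_a$ or $E\cap\T_a\neq\emptyset$. The frame is a {\em model} of $s$ if $\sigma(s)$ is locally true in $a$ for every $a$ and every $V_a$-substitution $\sigma$.
\end{defi}

\begin{defi}\label{fulfil}
An {\em $r$-variant} of $\sigma$ is a substitution which differs from $\sigma$ at most on the eigenvariables of the rule $r$. A $V_a$-substitution $\sigma$ {\em fulfils} $r$ in $a$ if the following hold:
\begin{enumerate}
\item $\sigma'(s)$ is locally true in $b$, for every hard premise $s$, every $b\geq a$, and every $V_b$-substitution $\sigma'$ which is an $r$-variant of $\sigma$.
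\item The same holds for every soft premise $s$, with $b=a$ only.
\end{enumerate}
A frame is {\em $\G$-legal} if whenever $\sigma$ fulfils a rule of $\G$ in $a$, the image under $\sigma$ of its conclusion is locally true in $a$.
\end{defi}

\begin{exa}
The rules for $\forall_\tau$ and $\exists_\tau$ impose the familiar Kripke clauses. The formula $\mathsf{N}_\tau t$ must be true in $a$ if some instance $t\,t'$ available in $a$ never becomes true. It must be false in $a$ if in every $b\geq a$ all available instances are true. The rules impose nothing else, so this quantifier is non-deterministic.
\end{exa}

\section{Soundness, Completeness, Cut-elimination}

\begin{thm}[Soundness and Completeness]\label{complete}
Let $\G$ be a canonical system. Then $\Ss\vdash_\G s$ iff every $\G$-legal model of $\Ss$ is a model of $s$.
\end{thm}
\begin{proof}
Soundness is proved by induction on derivations, and only the canonical rules need comment. Consider an application of $r$ with $\sigma,\g,E$. Let $\theta$ be a $V_a$-substitution with $\theta(\g)\suq\T_a$ and, if $r$ is a left rule, $\theta(E)\cap\T_a=\emptyset$. Changing $\theta$ on the images of the eigenvariables affects neither $\theta(\g)$, nor $\theta(E)$, nor the values of $\theta\sigma$ on arguments and parameters. Since $\theta(\g)\suq\T_b$ for $b\geq a$, the induction hypothesis shows that $\theta\sigma$ fulfils $r$ in $a$. Legality gives the conclusion.

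For completeness, write $\T\vdash E$ if $\Ss\vdash_\G\g\Ra E$ for some finite $\g\suq\T$. Call $V$ {\em small} if it omits infinitely many variables of each type. Let $V$ be small, $\T$ a set of $V$-formulas, and $\sigma$ a $V$-substitution. Say that $\T$ {\em supports} $(r,\sigma)$ if $\T\cup\sigma'(\Pi)\vdash\sigma'(F)$ for all hard premises $\Pi\Ra F$ of $r$, where the $r$-variant $\sigma'$ sends the eigenvariables to distinct variables outside $V$. By Lemma \ref{subst}, the same then holds for all $r$-variants. Call $(V,\T)$ a {\em world} if:
\begin{itemize}
\item[(a)] $\T\not\vdash\emptyset$, and $\T$ contains every $V$-formula $\fe$ with $\T\vdash\fe$.
\item[(b)] If $r$ is a left rule for $Q$, $\sigma(Q\vec p)\in\T$ and $\T$ supports $(r,\sigma)$, then $\sigma'(\Sigma)\suq\T$ for some soft premise $\Sigma\Ra$ and some $V$-substitution $\sigma'$ which is an $r$-variant of $\sigma$.
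\end{itemize}

We claim that if $V_0$ is small, $\T_0\cup E$ consists of $V_0$-formulas and $\T_0\not\vdash E$, then some world $(V,\T)$ has $V_0\suq V$, $\T_0\suq\T$ and $\T\not\vdash E$. Choose a small $V\supseteq V_0$ with infinitely many new variables of each type. List, each infinitely often, the $V$-formulas and the pairs $(r,\sigma)$, where $r$ is a left rule and $\sigma$ assigns $V$-terms to its arguments and parameters. We pass from $\T_n$ to $\T_{n+1}$ by adding finitely many formulas, keeping $\T_n\not\vdash E$.

At a formula $\fe$, add $\fe$ if $\T_n\vdash\fe$. At a pair $(r,\sigma)$ which is supported by $\T_n$ and has $\sigma(Q\vec p)\in\T_n$, let $\sigma'$ send the eigenvariables to distinct fresh variables in $V\setminus V_0$. If $\T_n\cup\sigma'(\Sigma)\vdash E$ held for all soft premises, then $r$ would give $\T_n\vdash E$. So we can add some $\sigma'(\Sigma)$. The union of the $\T_n$ proves the claim.

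The worlds, ordered by inclusion in both components, form a frame whenever one exists. Suppose that $\sigma$ fulfils $r$ in $(V,\T)$. Then $\T$ supports $(r,\sigma)$, since otherwise the claim, applied to $\T\cup\sigma'(\Pi)\not\vdash\sigma'(F)$, contradicts Definition \ref{fulfil}(1). If $r$ is a right rule, it follows by (a) that $\sigma(Q\vec p)\in\T$. If $r$ is a left rule, then (b) and Definition \ref{fulfil}(2) give $\sigma(Q\vec p)\notin\T$. Thus the frame is legal. It is a model of $\Ss$ by (a) and cut. Finally, if $\Ss\not\vdash_\G\g\Ra E$, the claim yields a world in which $\g\Ra E$ is not locally true.
\end{proof}

For cut-elimination we pass to Heyting-valued models. Fix a system and a set $\Ss$ of assumptions, and put
\[ [\de\Ra E]=\{\g\mid \g,\de\Ra E\mbox{ has an $\Ss$-proof}\}. \]
Let $\A$ be the family of all intersections of such sets, ordered by inclusion. Its top element $1$ is the set of all finite sets of formulas. Let $u(\fe)=[\Ra\fe]$, and let $l(\fe)$ be the least $A\in\A$ with $\{\fe\}\in A$. The next lemma is the standard construction of \cite{Ma,Ok}, relativized to $\Ss$. It uses only the axioms, weakening and cut.

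\begin{lem}\label{algebra}
\begin{enumerate}
\item $\A$ is a complete Heyting algebra, with least element $0=[\Ra]$.
\item $l(\fe)\leq u(\fe)$, with equality if $\fe$ occurs in $\Ss$.
\item $\bigwedge l(\de)$ is the least $A\in\A$ with $\de\in A$.
\item $[\de\Ra E]=\bigwedge l(\de)\to\bigvee u(E)$. This element is $1$ iff $\de\Ra E$ has an $\Ss$-proof.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By weakening, every element of $\A$ includes $[\Ra]$ and is closed under finite supersets. For $B\in\A$ let $B/\de=\{\g\mid\g\cup\de\in B\}$. This is in $\A$, since $[\de'\Ra E]/\de=[\de,\de'\Ra E]$. Put $A\to B=\bigcap_{\de\in A}B/\de$. Closure under supersets shows that $C\cap A\suq B$ iff $C\suq A\to B$.

(2) The axiom $\fe\Ra\fe$ gives $\{\fe\}\in u(\fe)$. If $\fe$ occurs in $\Ss$ and $\{\fe\}\in[s]$, a cut on $\fe$ shows that $u(\fe)\suq[s]$.

(3) Clearly $\de\in\bigwedge l(\de)$. Minimality is proved by induction on the size of $\de$. If $\emptyset\in B$ then $B=1$. If $\de\cup\{\fe\}\in B$, then $l(\fe)\suq B/\de$, so $\de\in l(\fe)\to B$. By induction, $\bigwedge l(\de)\leq l(\fe)\to B$.

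(4) We have $\g\in[\de\Ra E]$ iff $\de\in[\g\Ra E]$, iff $\bigwedge l(\de)\suq[\g\Ra E]$, iff $\g\in\bigwedge l(\de)\to[\Ra E]$. Moreover $[\Ra E]=\bigvee u(E)$, and an element of $\A$ is $1$ iff it contains $\emptyset$.
\end{proof}

Now let the system be canonical. Following \cite{Ta,Pr}, we pair each term with its possible values. For each type $\tau$ we define a set $D_\tau$ of pairs $d$, whose first component $|d|$ is a term of type $\tau$:
\begin{itemize}
\item $D_o$ consists of all $\tup{\fe,A}$ with $A\in\A$ and $l(\fe)\leq A\leq u(\fe)$.
\item For other base types, $D_\tau$ consists of all $\tup{t,*}$.
\item $D_{\tau\to\tau'}$ consists of all $\tup{t,f}$ such that $f:D_\tau\to D_{\tau'}$ and $|f(d)|=t\,|d|$ for all $d$. We write $\tup{t,f}\cdot d$ for $f(d)$.
\end{itemize}
Each term $t$ is the first component of a default element $\widehat t$. In the three cases this is $\tup{t,l(t)}$, $\tup{t,*}$ and $\tup{t,\,d\mapsto\widehat{t|d|}}$.

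An {\em assignment} $\rho$ sends each variable of type $\tau$ into $D_\tau$, and $|\rho|$ is the substitution $y\mapsto|\rho(y)|$. Suppose that each constant $k$ has been given an element $I(k)$ with $|I(k)|=k$. Define
\[
\sem{y}_\rho=\rho(y),\qquad \sem{k}_\rho=I(k),\qquad \sem{t\,t'}_\rho=\sem{t}_\rho\cdot\sem{t'}_\rho,
\]
\[
\sem{\lambda y.t}_\rho=\tup{\,|\rho|(\lambda y.t),\ d\mapsto\sem{t}_{\rho[y:=d]}}.
\]
Induction on $t$ shows that $\sem{t}_\rho$ is an element of the appropriate $D_\tau$ with first component $|\rho|(t)$, that it depends only on the values of the constants and free variables of $t$, and that
\begin{equation}\label{eqsub}
\sem{\sigma(t)}_\rho=\sem{t}_{\rho\sigma},\qquad\mbox{where }(\rho\sigma)(y)=\sem{\sigma(y)}_\rho .
\end{equation}
Equation (\ref{eqsub}) gives invariance under $\beta$-conversion. Invariance under $\eta$-conversion holds because an element of a function type is determined by its first component and its action.

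Let $\val{\fe}_\rho$ be the second component of $\sem{\fe}_\rho$, and let $\val{\g\Ra E}_\rho=\bigwedge\val{\g}_\rho\to\bigvee\val{E}_\rho$. Since $\val{\fe}_\rho$ lies between $l(|\rho|(\fe))$ and $u(|\rho|(\fe))$, Lemma \ref{algebra} yields
\begin{equation}\label{eqseq}
\val{s}_\rho\leq[\,|\rho|(s)\,],\qquad\mbox{and}\qquad \val{s}_\rho=1\ \mbox{ if }\ |\rho|(s)\in\Ss .
\end{equation}
For a rule $r$ with hard premises $H$ and soft premises $N$, put
\[
\hard_r(\rho)=\bigwedge_{\rho'}\ \bigwedge_{s\in H}\val{s}_{\rho'},\qquad
\soft_r(\rho)=\bigvee_{\rho'}\ \bigvee_{(\Sigma\Ra)\in N}\bigwedge\val{\Sigma}_{\rho'} ,
\]
where $\rho'$ ranges over the assignments which differ from $\rho$ at most on the eigenvariables of $r$. These two elements depend only on the values of $\rho$ on the arguments and parameters of $r$. {\em They do not depend on $I$}, because premises contain no constants. This will allow us to use them in defining $I$.

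\begin{lem}\label{bounds}
Let $r$ be a rule for $Q$, and let $\fe=|\rho|(Q\vec p)$. If $r$ is a right rule, then $\hard_r(\rho)\leq u(\fe)$. If $r$ is a left rule, then $l(\fe)\wedge\hard_r(\rho)\leq\soft_r(\rho)$.
\end{lem}
\begin{proof}
Let $\g\in\hard_r(\rho)$. If $r$ is a left rule, take also any sequent $\de\Ra E$ with $\soft_r(\rho)\suq[\de\Ra E]$. Obtain $\rho'$ from $\rho$ by giving the eigenvariables the default elements of distinct fresh variables, and let $\sigma=|\rho'|$. By (\ref{eqseq}), $\g\in[\sigma(s)]$ for every hard premise $s$. If $r$ is a right rule, an application of it gives $\g\in u(\fe)$.

If $r$ is a left rule, then for each soft premise we have
\[ \sigma(\Sigma)\in\bigwedge l(\sigma(\Sigma))\suq\bigwedge\val{\Sigma}_{\rho'}\suq[\de\Ra E]. \]
So weakenings and $r$ give an $\Ss$-proof of $\g,\de,\fe\Ra E$. As $\soft_r(\rho)$ is the intersection of these sets $[\de\Ra E]$, it contains $\g\cup\{\fe\}$. Hence $\{\fe\}\in\hard_r(\rho)\to\soft_r(\rho)$, and the result follows from the definition of $l(\fe)$.
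\end{proof}

\begin{thm}[Strong Cut-Elimination]\label{strong}
A coherent canonical system, with logical constants of arbitrary finite types, admits strong cut-elimination.
\end{thm}
\begin{proof}
Let $I(k)=\widehat k$ for non-logical $k$. For a logical constant $Q$, let $I(Q)$ be the element with first component $Q$ such that
\[
I(Q)\cdot d_1\cdots d_n=\Big\langle\fe,\ l(\fe)\vee\bigvee_{r,\rho}\hard_r(\rho)\Big\rangle,\qquad \fe=Q\,|d_1|\dots|d_n| .
\]
The join is over the right rules $r$ for $Q$ and the assignments with $\rho(p_i)=d_i$ for all $i$. By Lemma \ref{bounds}, the displayed pair is in $D_o$. We claim that for every $\rho$, every right rule $r$ and every left rule $r'$ for $Q$,
\begin{equation}\label{eqrules}
\hard_r(\rho)\leq\val{Q\vec p}_\rho,\qquad
\val{Q\vec p}_\rho\wedge\hard_{r'}(\rho)\leq\soft_{r'}(\rho).
\end{equation}
The first inequality holds by definition. For the second, distribute the meet over the join which defines $\val{Q\vec p}_\rho$. Lemma \ref{bounds} takes care of $l(\fe)$. Since different rules have different parameters, it remains to show, for every dual pair and every $\rho$, that
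\[ A:=\hard_r(\rho)\wedge\hard_{r'}(\rho)\leq\soft_{r'}(\rho). \]

Suppose not, so that in particular $A\neq0$. Let $\kappa$ be as in Definition \ref{coh}, and let $t^\circ$ result from $t$ by changing each constant $\kappa(y)$ back to $y$. Declare an atom $\alpha$ true iff $A\leq\val{\alpha^\circ}_\rho$. We show that this satisfies $J(r,r')$, contrary to coherence.

Consider a clause $\theta\kappa(s)$, where $s=(\Pi\Ra F)$ is a premise of one of the two rules. Obtain $\rho'$ from $\rho$ by giving each eigenvariable $x$ of that rule the value $\sem{\theta(x)^\circ}_\rho$. By (\ref{eqsub}), $\val{(\theta\kappa(\psi))^\circ}_\rho=\val{\psi}_{\rho'}$ for each formula $\psi$ of $s$. Assume that all atoms in $\theta\kappa(\Pi)$ are true, so that $A\leq\bigwedge\val{\Pi}_{\rho'}$. If $s$ were soft, we would get $A\leq\soft_{r'}(\rho)$. So $s$ is hard, $A\leq\val{s}_{\rho'}$, and hence $A\leq\bigvee\val{F}_{\rho'}$. As $A\neq0$, the set $F$ is nonempty and the atom in $\theta\kappa(F)$ is true. This proves (\ref{eqrules}).

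Next we show, by induction on derivations, that if $\Ss\vdash_\G s$ then $\val{s}_\rho=1$ for all $\rho$. For assumptions this is (\ref{eqseq}). Axioms, weakenings and arbitrary cuts are sound in every Heyting algebra. Consider an application of a rule $r$ with $\sigma,\g,E$. Apply the induction hypothesis to all assignments which differ from $\rho$ only on the images of the eigenvariables. By (\ref{eqsub}) and the eigenvariable condition, we obtain
\[
\bigwedge\val{\g}_\rho\leq\hard_r(\rho\sigma),\quad\mbox{and for a left rule also}\quad
\bigwedge\val{\g}_\rho\wedge\soft_r(\rho\sigma)\leq\bigvee\val{E}_\rho .
\]
Since $\val{\sigma(Q\vec p)}_\rho=\val{Q\vec p}_{\rho\sigma}$, the conclusion has value $1$ by (\ref{eqrules}).

Finally take $\rho(y)=\widehat y$, so that $|\rho|$ is the identity. If $\Ss\vdash_\G s$, then $[s]=1$ by (\ref{eqseq}). Thus $s$ has an $\Ss$-proof.
\end{proof}

\begin{cor}\label{main}
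For a canonical system $\G$ with logical constants of arbitrary finite types, the following are equivalent:
\begin{enumerate}
\item $\G$ is clausally consistent.
\item $\G$ is coherent.
\item $\G$ admits strong cut-elimination.
\item Every satisfiable set $\Ss$ of clauses has a $\G$-legal model.
\end{enumerate}
\end{cor}
\begin{proof}
Theorems \ref{necessary} and \ref{strong} lead from (1) to (2) and from (2) to (3). For (3)$\Ra$(1), consider an $\Ss$-proof of the empty sequent from clauses. Its cut formulas are atoms, so if one of its sequents has a formula with a logical head, then so does every sequent below it. Hence no canonical rule is used. The remaining steps preserve classical truth, so $\Ss$ is unsatisfiable. Finally, (1) and (4) are equivalent by Theorem \ref{complete}, since the empty sequent has no model.
\end{proof}

\subsection{Ordinary Cut-Elimination}

Without assumptions, a rule may be harmless because its negative premises can never be proved. The following definition takes this into account.

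\begin{defi}
A canonical rule is {\em definite} if all its hard premises are definite, and $\G^d$ is the system formed by the definite rules of $\G$. A {\em closing} rule is a left rule with no negative premises, hard or soft. $\G$ is {\em weakly coherent} if either $\G$ is coherent, or $\G^d$ is coherent and $\G$ has no closing rule.
\end{defi}

\begin{lem}\label{closing}
If $\G$ has a closing rule, then it proves a negative sequent without free variables. Otherwise it proves no negative sequent.
\end{lem}
\begin{proof}
Let $q$ be a non-logical constant of type $o$. In a closing rule, replace each argument or parameter whose type ends in $o$ by $\lambda\vec y.q$, and the others by constants. In the context $\{q\}$ all premises become $q\Ra q$, and the rule can be applied with $E=\emptyset$. If there is no closing rule, then every inference with a negative conclusion has a negative premise, while no axiom is negative.
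\end{proof}

\begin{prop}\label{weak}
A weakly coherent canonical system admits cut-elimination.
\end{prop}
\begin{proof}
If $\G$ is coherent, use Theorem \ref{strong}. Otherwise it proves no negative sequent, so its proofs use only definite rules. Apply Theorem \ref{strong} to $\G^d$.
\end{proof}

The first part of the next theorem was known for systems with $\G=\G^d$ \cite[Corollary 6.14]{AL}. The second part is a cut-elimination theorem which assumes no form of coherence.

\begin{thm}\label{ordprop}
Let $\G$ be any propositional canonical system.
\begin{enumerate}
\item $\G$ admits cut-elimination iff it is consistent, iff it is weakly coherent. For finite $\G$ this can be decided in polynomial time.
\item For every $\Ss$, either $\Ss\vdash_\G\fe\Ra\psi$ for all $\fe$ and $\psi$, or every sequent derivable from $\Ss$ has an $\Ss$-proof.
\end{enumerate}
\end{thm}
\begin{proof}
Call $\Ss$ {\em trivial} if the first alternative of (2) holds. Given a dual pair whose premises are satisfied by some truth assignment, let $\sigma_{\fe,\psi}$ send the true arguments to $\fe$ and the false ones to $\psi$. We prove two claims.

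{\em (a) If $\G^d$ is incoherent, then every $\Ss$ is trivial.} Take such a pair of definite rules, and apply both with $\sigma_{\fe,\psi}$, $\g=\{\fe\}$ and $E=\{\psi\}$. A hard premise with a true right side becomes a weakening of $\fe\Ra\fe$. Every other premise has a false argument on its left, and becomes a weakening of $\psi\Ra\psi$. A cut between the two conclusions gives $\fe\Ra\psi$.

{\em (b) If $\G$ is incoherent and some negative sequent is derivable from $\Ss$, then $\Ss$ is trivial.} Given $\fe$, take a minimal $\de$ such that $\Ss\vdash_\G\de,\fe\Ra$. Suppose that $\psi\in\de$, and put $\g=(\de\setminus\{\psi\})\cup\{\fe\}$. Apply a pair with satisfiable premises, using $\sigma_{\fe,\psi}$, this $\g$, and $E=\emptyset$. Every premise has a true right side or a false argument on its left. It therefore becomes a weakening of $\fe\Ra\fe$ or of $\de,\fe\Ra$. A cut gives $\g\Ra$, contradicting minimality. So $\de=\emptyset$, and (b) follows by weakening.

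Now let $\Ss$ be nontrivial. By (a) and (b), either $\G$ is coherent, or $\G^d$ is coherent and derivations from $\Ss$ use only definite rules. In both cases Theorem \ref{strong} gives (2).

For (1), cut-elimination implies consistency because $q_1\Ra q_2$ has no cut-free proof. Consistency implies weak coherence by (a), (b) and Lemma \ref{closing}. Proposition \ref{weak} closes the circle. Checking weak coherence requires one Horn satisfiability test for each dual pair.
\end{proof}

Say that $\G$ {\em contains $\su$ and $\forall$} if its rules for $\su$, and for $\forall_\tau$ whenever $\tau$ is the type of an eigenvariable of $\G$, are exactly those of Example \ref{usual}.

\begin{thm}\label{ordq}
A canonical system which contains $\su$ and $\forall$ admits cut-elimination iff it is weakly coherent. If it also has the rule for $\bot$, then cut-elimination is equivalent to the conditions of Corollary \ref{main}.
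\end{thm}
\begin{proof}
The rule for $\bot$ is closing, so the second assertion follows from the first. By Proposition \ref{weak}, only necessity remains. If $\G$ is not weakly coherent, it has a dual pair with $J(r,r')$ satisfiable, such that either both rules are definite or $\G$ has a closing rule. Fix a satisfying assignment. Let $q$ be a non-logical constant of type $o$ not used by $\kappa$. We may take $q$ to be false.

For each premise $s$ of the pair, with $\kappa(s)=(\alpha_1,\dots,\alpha_m\Ra F)$, put into $\g$ the universal closure of
\[ \alpha_1\su(\dots\su(\alpha_m\su\beta)\dots), \]
where $F=\{\beta\}$, or $F=\emptyset$ and $\beta=q$. If $\G$ has a closing rule, take a provable $\de\Ra$ from Lemma \ref{closing}, and add $q\su\delta$ to $\g$ for each $\delta\in\de$.

The left rules for $\forall$ and $\su$ prove each sequent $\g,\alpha_1,\dots,\alpha_m\Ra\beta$. If $s$ is hard and negative, then $\G$ has a closing rule, so $\g,q\Ra$ is provable and a cut removes $\beta$. Hence $r$ and $r'$ can be applied with $\kappa$, $\g$ and $E=\{q\}$. A cut gives $\g\Ra q$.

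Let $\T$ be the least set of formulas which contains:
\begin{itemize}
\item the true atoms;
\item $\alpha\su\psi$, if $\alpha$ is an atom and either $\alpha$ is false or $\psi\in\T$;
\item $\forall_\tau t$, if $\tau$ is the type of an eigenvariable and $t\,t'\in\T$ for all $t'$.
\end{itemize}
Since the assignment satisfies $J(r,r')$ and $q$ is false, $\g\suq\T$. Call $\g'\Ra E$ {\em bad} if $\g'\suq\T$ and $E$ is empty or consists of a false atom. No axiom is bad. An inference other than cut with a bad conclusion is a weakening or a left rule for $\su$ or $\forall_\tau$, and in each case it has a bad premise. Therefore the bad sequent $\g\Ra q$ has no cut-free proof.
\end{proof}

\begin{exa}\label{counter}
Theorem \ref{ordq} fails without its hypothesis, for a reason similar to one observed in \cite{AZ08}. Let $Q$ have type $(\iota\to o)\to o$. Let $\G$ consist of the rule for $\bot$ and of a right and a left rule for $Q$, each having just the hard premises $\Ra p\,c$ and $p\,d\Ra$. Then $\G$ is not weakly coherent.

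Call $\g\Ra E$ {\em obvious} if $\bot\in\g$ or $\g\cap E\neq\emptyset$. Obvious sequents have cut-free proofs, and are closed under weakening and cut. If the premises $\g\Ra t\,t_1$ and $\g,t\,t_2\Ra$ of a rule for $Q$ are obvious, then $\bot\in\g$. Indeed, otherwise $t\,t_2=\bot$ and $t\,t_1\in\g$. But an argument of type $\iota$ does not affect the head of a formula, so $t\,t_1=\bot$ too. Thus all provable sequents are obvious, and $\G$ admits cut-elimination.
\end{exa}

\section{Normal Systems and Decidability}\label{secnormal}

We now go beyond canonical rules. In this section the language is a countable propositional one, substitutions replace atoms by formulas, and sets of assumptions are arbitrary.

\begin{defi}
A {\em rule} has the form $\tup{H,N}/\de\Ra F$. Here $H$ is a finite set of sequents, and $N$ is a finite set of negative sequents which is empty if $F\neq\emptyset$. The conclusion $\de\Ra F$ is a nonempty sequent of non-atomic formulas, called {\em principal}. An {\em instance} of a rule is its image under a substitution. An instance $\tup{H,N}/\de\Ra F$ is applied as follows, where $E=F$ if $F\neq\emptyset$, and $E$ is arbitrary otherwise:
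\[
\frac{\{\g,\Pi\Ra F'\}_{(\Pi\Ra F')\in H}\qquad\{\g,\Sigma\Ra E\}_{(\Sigma\Ra)\in N}}{\g,\de\Ra E}
\]
A rule is {\em normal} if each formula of its premises is a subformula of a principal formula, and {\em proper} if each is a proper subformula of one. It is an {\em introduction rule} if $|\de|+|F|=1$. A {\em system} is given by finitely many rules. It {\em extends LJ} if its rules which have a principal formula headed by $\su,\wedge,\vee$ or $\bot$ are exactly the usual canonical rules for these connectives.
\end{defi}

Canonical rules are proper introduction rules, and so are the rules for Nelson's strong negation, such as $\{(\Ra p),(\Ra{\sim}q)\}/\Ra{\sim}(p\su q)$. The strong L\"ob rule $\{\Box p\Ra p\}/\Ra\Box p$ is normal but not proper.

Let $a,b$ map formulas into a Heyting algebra. A sequent $\g\Ra E$ is {\em valid} for $(a,b)$ if $\bigwedge a(\g)\leq\bigvee b(E)$. For an instance $i=\tup{H,N}/\de\Ra F$, put
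\[
\hard_i=\bigwedge_{(\Pi\Ra F')\in H}\Big(\bigwedge a(\Pi)\to\bigvee b(F')\Big),\qquad
\soft_i=\bigvee_{(\Sigma\Ra)\in N}\bigwedge a(\Sigma),
\]
\[
i(a,b)=\Big(\bigwedge a(\de)\wedge\hard_i\Big)\to\Big(\bigvee b(F)\vee\soft_i\Big).
\]
When $a$ and $b$ take formulas as values, we read these expressions as formulas. The last part of the next lemma is an algebraic form of the method of refining quasi-valuations used in \cite{LA13,LZ}.

\begin{lem}\label{refine}
\begin{enumerate}
\item Let $a\leq b$ be defined on the formulas of a derivation. Suppose that its assumptions are valid, that $i(a,b)=1$ for each instance it uses, and that $a$ and $b$ agree on its cut formulas. Then its end-sequent is valid.
\item In the algebra $\A$ of Lemma \ref{algebra}, $i(l,u)=1$ for every instance $i$.
\item Let $h$ map all formulas into a Heyting algebra which has $\A$ as a subalgebra. If $l\leq h\leq u$ and $i(h,h)=1$ for every instance, then every sequent derivable from $\Ss$ has an $\Ss$-proof.
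\end{enumerate}
\end{lem}
\begin{proof}
(1) Use induction. For an application of $i$, the premises give $\bigwedge a(\g)\leq\hard_i$ and $\bigwedge a(\g)\wedge\soft_i\leq\bigvee b(E)$, while $F\suq E$. Together with $i(a,b)=1$, this gives the conclusion. The other steps are immediate.

(2) By Lemma \ref{algebra}(4), $\hard_i=\bigcap_{s\in H}[s]$. Let $\g\in\hard_i$ and $B=\bigvee u(F)\vee\soft_i$. If $F\neq\emptyset$, an application of $i$ gives $\g\cup\de\in B$. If $F=\emptyset$ and $B\suq[\de'\Ra E]$, then $\Sigma\in[\de'\Ra E]$ for each soft premise, so $i$ gives $\g\cup\de\in[\de'\Ra E]$. Again $\g\cup\de\in B$. Hence $\de\in\hard_i\to B$, and Lemma \ref{algebra}(3) applies.

(3) The assumptions are valid for $(h,h)$ by Lemma \ref{algebra}(2),(4). By (1), so is every sequent derivable from them. Such a sequent is then valid for $(l,u)$, and so it has an $\Ss$-proof.
\end{proof}

Let $\vi$ denote intuitionistic propositional consequence. We use the following theorem of Pitts \cite{Pi}: {\em from a formula $\fe$ over $\su,\wedge,\vee,\bot$ and an atom $x$ one can compute such a formula $\exists x\,\fe$, whose atoms are among those of $\fe$ other than $x$, such that $\fe\vi\psi$ iff $\exists x\,\fe\vi\psi$ for every $\psi$ not containing $x$.} In particular, $\exists x\,\fe$ follows from any result of substituting a formula for $x$ in $\fe$. The next lemma is a standard consequence.

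\begin{lem}\label{extend}
If $\exists x\,\fe$ has value $1$ in a Heyting algebra $\B$ under a valuation of the atoms of $\fe$ other than $x$, then in some extension of $\B$ a value can be given to $x$ so that $\fe$ has value $1$.
\end{lem}
\begin{proof}
Add an atom naming each element of $\B$, and let $\T$ be the set of formulas without $x$ which have value $1$. Suppose that $\T,\fe\vi\psi$, where $\psi$ does not contain $x$. Then $\fe\vi\chi\su\psi$ for some $\chi\in\T$, so $\exists x\,\fe\vi\chi\su\psi$ and $\psi\in\T$. Thus $\B$ embeds in the Lindenbaum algebra of $\T\cup\{\fe\}$.
\end{proof}

\begin{defi}\label{gencoh}
Let $\G$ be a system of normal introduction rules. A {\em critical formula} is a most general common instance of the principal formulas (renamed apart) of a nonempty set of rules of $\G$. For a critical formula $\pi$, take fresh atoms $x,y,z$, and a fresh atom $x_\psi$ for each proper subformula $\psi$ of $\pi$. Set
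\[ a(\psi)=b(\psi)=x_\psi,\qquad a(\pi)=y,\qquad b(\pi)=z. \]
Let $B_\pi$ be the conjunction of the formulas $i(a,b)$ over the instances whose principal formula is a proper subformula of $\pi$. Let $C_\pi(y,z)$ be their conjunction over the instances whose principal formula is $\pi$. Put
\[
\Hyp_\pi=B_\pi\wedge(y\su z)\wedge C_\pi(y,z),\qquad
\Sol_\pi=(y\su x)\wedge(x\su z)\wedge C_\pi(x,x).
\]
$\G$ is {\em coherent} if $\Hyp_\pi\vi\exists x\,\Sol_\pi$ for every critical formula $\pi$.
\end{defi}

Intuitively, $y$ and $z$ are the values of $\pi$ on the two sides of a sequent when cuts on $\pi$ are forbidden. Coherence says that they can be replaced by a single value lying between them.

\begin{exa}
Consider the rules $\{\circ p\Ra p\}/\Ra\circ p$ and $\tup{\{\Ra\circ p\},\{p\Ra\}}/\circ p\Ra$. Their premises are jointly unsatisfiable, but they are not coherent. Indeed, $\Sol_{\circ p}\vi x_p$ by Curry's argument, whereas $\Hyp_{\circ p}$ is true when $z$ is true and $y,x_p$ are false.
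\end{exa}

\begin{thm}\label{normal}
Coherence is decidable for systems $\G$ of normal introduction rules. Moreover, for every such system:
\begin{enumerate}
\item If $\G$ is coherent, then it admits strong cut-elimination.
\item If all rules of $\G$ are proper, then $\G$ admits strong cut-elimination iff it is coherent.
\item If $\G$ extends LJ, then coherence, cut-elimination and strong cut-elimination are equivalent for $\G$.
\end{enumerate}
\end{thm}
\begin{proof}
Up to renaming there are finitely many critical formulas, and they are computed by unification. An instance of a normal introduction rule is determined by its principal formula, so $B_\pi$ and $C_\pi$ are computable finite conjunctions. Decidability follows from Pitts' theorem and the decidability of $\vi$.

\medskip
(1) Fix $\Ss$, and enumerate the formulas so that each follows its proper subformulas. We define $h(\fe)$ along this enumeration, in an increasing chain of Heyting algebras which starts with $\A$. We ensure that $l(\fe)\leq h(\fe)\leq u(\fe)$, and that $i(h,h)=1$ for the instances with principal formula $\fe$. Lemma \ref{refine}(3) then applies to the union of the chain.

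If no instance has principal formula $\fe$, put $h(\fe)=l(\fe)$. Otherwise let $\pi$ be the critical formula of the set of rules which have such an instance, and write $\fe=\theta(\pi)$. The instances with principal formula $\fe$ are exactly the images under $\theta$ of those with principal formula $\pi$. Also, $\theta$ maps proper subformulas of $\pi$ to proper subformulas of $\fe$. Give $x_\psi$, $y$ and $z$ the values $h(\theta(\psi))$, $l(\fe)$ and $u(\fe)$.

Then $y\su z$ has value $1$, and so does $B_\pi$, by the earlier steps. Each conjunct of $C_\pi(y,z)$ is obtained from some $i(l,u)$, which is $1$ by Lemma \ref{refine}(2), by replacing $l$ and $u$ with $h$ on the proper subformulas of $\fe$. This can only decrease $\hard_i$ and increase $\soft_i$. So $\Hyp_\pi$ has value $1$, and by coherence so does $\exists x\,\Sol_\pi$. Let $h(\fe)$ be the value for $x$ provided by Lemma \ref{extend}. The formula $\Sol_\pi$ expresses the required properties.

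\medskip
(2) Suppose that coherence fails at $\pi$. Let $i$ and $j$ range over the instances with conclusions $\Ra\pi$ and $\pi\Ra$ respectively. Since the rules are proper, the formulas $\hard_i$, $\hard_j$ and $\soft_j$ contain only atoms $x_\psi$. If $B_\pi,\hard_i,\hard_j\vi\soft_j$ held for all $i,j$, then $\Hyp_\pi$ would imply $\Sol_\pi$ with $y\vee\bigvee_i\hard_i$ in place of $x$. So this entailment fails for some $i$ and $j$.

Let $q$ be a fresh atom. Let $\Ss$ consist of the hard premises of $i$ and $j$, and of $\Sigma\Ra q$ for each soft premise $\Sigma\Ra$ of $j$. A cut on $\pi$ shows that $\Ra q$ is derivable from $\Ss$. An $\Ss$-proof of it would contain only $q$ and proper subformulas $\psi$ of $\pi$. In the Lindenbaum algebra of $\{B_\pi,\hard_i,\hard_j\}$, give $\psi$ the value $x_\psi$ and $q$ the value $\soft_j$, on both sides. Lemma \ref{refine}(1) would then give $\soft_j=1$, contrary to the choice of $i$ and $j$. Thus strong cut-elimination fails. The converse is (1).

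\medskip
(3) By (1), it suffices to show that cut-elimination fails if coherence fails at some $\pi$. The head of $\pi$ is not a connective of LJ: for $p\diamond q$ with $\diamond\in\{\su,\wedge,\vee\}$ we can take $x_p\diamond x_q$ for $x$, and for $\bot$ we can take $\bot$. Let $s$ be the sequent
\[
\Hyp_\pi,\ \{x_\psi\su\psi,\ \psi\su x_\psi\}_\psi,\ y\su\pi,\ \pi\su z\ \Ra\ \exists x\,\Sol_\pi ,
\]
where $\psi$ ranges over the proper subformulas of $\pi$.

For each instance $i$, $\G$ proves the formula $i(\mathrm{id},\mathrm{id})$. To see this, apply $i$ in the context $\{\hard_i\}$, with $E=\{\soft_i\}$ if $i$ is a left instance, and use the rules of LJ. Hence the left side of $s$ yields $C_\pi(\pi,\pi)$ in $\G$, and so it yields $\Sol_\pi$ with $\pi$ in place of $x$. Therefore $s$ is provable.

A cut-free proof of $s$ would lie in the set $\U$ of subformulas of $s$. We define $a\leq b$ on $\U$, in the Lindenbaum algebra of $\Hyp_\pi$. On the subformulas of $\pi$ use Definition \ref{gencoh}, and let each fresh atom be its own value. All other elements of $\U$ are headed by connectives of LJ. For these put
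\[ a(\fe\su\psi)=b(\fe)\to a(\psi),\qquad b(\fe\su\psi)=a(\fe)\to b(\psi), \]
and let $a$ and $b$ commute with $\wedge,\vee,\bot$. Because of $B_\pi$, these equations also hold for the subformulas of $\pi$ which are headed by connectives of LJ. It follows that $a$ takes the value $1$ on the left side of $s$, and that $b(\exists x\,\Sol_\pi)$ is the class of $\exists x\,\Sol_\pi$.

Every instance with principal formula in $\U$ has $i(a,b)=1$. For subformulas of $\pi$ this is stated by $\Hyp_\pi$. For the other formulas only rules of LJ are involved, and it follows from the equations. Lemma \ref{refine}(1) would now give $\Hyp_\pi\vi\exists x\,\Sol_\pi$, a contradiction.
\end{proof}

By part (2) and Corollary \ref{main}, Definitions \ref{coh} and \ref{gencoh} agree on finite propositional canonical systems. We end by showing that both restrictions on the rules are essential. (For a related undecidability result in deduction modulo, see \cite{BK}.)

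\begin{thm}\label{undec}
Cut-elimination and strong cut-elimination are both undecidable in each of the following classes of systems extending LJ:
\begin{enumerate}
\item systems of normal rules with at most two principal formulas;
\item systems of introduction rules.
\end{enumerate}
\end{thm}
\begin{proof}
It is undecidable whether a two-counter machine halts when started with empty counters \cite{Mi}. Represent its configurations by formulas $k_j(\mathsf{s}^m\mathsf{0},\mathsf{s}^n\mathsf{0})$, with a binary connective $k_j$ for each state. Let $k_0$ be initial and $k_1$ halting. Each instruction is described by one or two pairs $(\alpha,\beta)$. For the first counter these have the forms
\[
\big(k_i(p,q),k_j(\mathsf{s}p,q)\big),\qquad \big(k_i(\mathsf{s}p,q),k_j(p,q)\big),\qquad \big(k_i(\mathsf{0},q),k_j(\mathsf{0},q)\big),
\]
and similarly for the second. Let $\star$ be a new binary connective. Let $\G_1$ consist of the rules of LJ, the rules without premises whose conclusions are $\Ra k_0(\mathsf{0},\mathsf{0})$ and $k_1(p,q)\Ra$, and the following two rules for each pair:
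\[
\tup{\{\Ra\alpha\},\emptyset}\ /\ \alpha\star\beta\Ra\beta
\qquad\qquad
\tup{\emptyset,\{\beta\Ra\}}\ /\ \alpha\star\beta,\ \alpha\Ra
\]
Obtain $\G_2$ by deleting the formulas $\alpha\star\beta$. These systems belong to classes (1) and (2) respectively.

Suppose that $\gamma_0,\dots,\gamma_n$ is a halting run. Let $\g=\{\gamma_j\star\gamma_{j+1}\mid j<n\}$ for $\G_1$, and $\g=\emptyset$ for $\G_2$. Both $\g\Ra\gamma_n$ and $\gamma_n\Ra$ are provable, and hence so is $\g\Ra$. But no sequent $\g'\Ra$ with $\g'\suq\g$ is an axiom or the conclusion of a logical rule. So cut-elimination fails.

Suppose that the machine does not halt, and let $Z$ be the set of configurations it reaches. Fix $\Ss$, and define $h$ in $\A$ as follows. It commutes with the connectives of LJ, equals $u$ on $Z$, and equals $l$ on all other formulas. Induction, using Lemma \ref{refine}(2) for the rules of LJ, gives $l\leq h\leq u$. We check that $i(h,h)=1$ for every instance.

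This is clear for LJ. For the two new rules without premises it follows from Lemma \ref{refine}(2), since $k_0(\mathsf{0},\mathsf{0})\in Z$ and no formula headed by $k_1$ is in $Z$. For an instance $(\alpha',\beta')$ of a pair, both rules require $e\wedge h(\alpha')\leq h(\beta')$, where $e=l(\alpha'\star\beta')$ for $\G_1$ and $e=1$ for $\G_2$. Lemma \ref{refine}(2) gives
\[ e\wedge u(\alpha')\leq u(\beta')\qquad\mbox{and}\qquad e\wedge l(\alpha')\leq l(\beta'). \]
If $\alpha'\in Z$, then $\beta'\in Z$ and the first inequality applies. Otherwise the second applies, since $l(\beta')\leq h(\beta')$. By Lemma \ref{refine}(3), both systems admit strong cut-elimination.
\end{proof}

\section{Conclusions and Further Work}

Corollary \ref{main} supports the following extension of the thesis of \cite{AL}:
\begin{quote}
{\em The basic constructive quantifiers, of any order, are those given by coherent sets of canonical rules.}
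\end{quote}
By Theorem \ref{ordq}, these are exactly the sets of canonical rules for new constants which can be added to intuitionistic type theory without losing cut-elimination. In the propositional case, Theorem \ref{ordprop} shows that cuts can be eliminated whenever the system and its assumptions are not trivial. Section \ref{secnormal} shows that what makes the criterion effective is a single principal formula together with the subformula property.

Some cases are not covered. For systems with quantifiers which lack $\su$ or $\forall$, weak coherence is sufficient for ordinary cut-elimination but not necessary (Example \ref{counter}), and we have given no characterization. For rules whose principal formula recurs in their premises, we have proved the necessity of coherence only for extensions of LJ. Theorem \ref{undec} uses nested connectives, so it leaves room for a decidable criterion for rules with several principal formulas of depth one. Finally, we have not addressed the other problem raised in \cite{AL}, that of characterizing the constructive operations in purely semantic terms.

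\end{document}
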